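\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dimension-free sumset estimates in convex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pl\"unnecke-Ruzsa inequalities control a sum of many sets by sums of fewer sets. Their known analogues for the volume of a sum $A+B_1+\dots+B_m$ of convex bodies lose a factor that is exponential in the dimension. We show that this factor can be exchanged for a power, and we find the exact terms of the exchange. First, we refine the Brunn-Minkowski inequality for several summands. Second, we deduce that $|A+B_i|\le K_i|A|$ implies $|A+B_1+\dots+B_m|\le (K_1\cdots K_m)^{\rho_m}|A|$ in every dimension, with an optimal exponent $\rho_m$ that increases from $\rho_2=1.3620\ldots$ to $1.5422\ldots$. More generally, we determine the best exponential factor for every choice of exponents, and the asymptotically optimal bound in terms of any family of partial sums. The last section gives a dimension-free estimate, with exponent $2$, for arbitrary compact sets $B_i$.
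\end{abstract}

\tableofcontents

\section{Introduction}

The Minkowski sum $A+B=\{a+b: a\in A,\ b\in B\}$ is a central object both in additive combinatorics and in convex geometry. A recurring principle in the first of these fields is that if each of several sets enlarges $A$ only a little, then so does their sum. The Pl\"unnecke-Ruzsa inequality \cite{Plu70,Ruz89} makes this precise. If $A,B_1,\dots,B_m$ are finite nonempty subsets of an abelian group and $\#(A+B_i)\le K_i\#(A)$, then some nonempty $X\subset A$ satisfies $\#(X+B_1+\dots+B_m)\le K_1\cdots K_m\#(X)$. In general one cannot take $X=A$.

For convex bodies, the passage to a subset can be avoided at a price. Write $|\cdot|$ for the volume in $\R^n$. Given a convex body $A$ and compact convex sets $B_1,\dots,B_m$, with $m\ge2$, put
\[
K_i=\frac{|A+B_i|}{|A|},\qquad K=\frac{|A+B_1+\dots+B_m|}{|A|}.
\]
Bobkov and Madiman \cite{BM12} proved that $K\le (m+1)^nK_1\cdots K_m$. Fradelizi, Madiman and Zvavitch \cite{FMZ24} showed that the best constant $c_n$ in the inequality $K\le c_nK_1K_2$ for two summands satisfies
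\begin{equation}\label{eq:fmz}
\Big(\frac43+o(1)\Big)^n\le c_n\le\Big(\frac{1+\sqrt5}{2}\Big)^n.
\end{equation}
Ndiaye \cite{Ndi23} extended both bounds to $m$ summands, again with an exponential gap between them. The bounds \eqref{eq:fmz} are still those recorded in the recent work \cite{MMZZ26}. It is now also known that the constant $1$ fails even for zonoids \cite{FHM26,Sko26}.

All these upper bounds differ from the discrete inequality in an important respect: when the $K_i$ are bounded, they still allow $K$ to grow exponentially with $n$. By \eqref{eq:fmz}, no improvement of the constant can remove this defect. Our aim is to remove it by changing the exponents of the $K_i$, and to do so optimally.

We prove in Section~\ref{ss:free} that, in every dimension,
\begin{equation}\label{eq:main}
K\le (K_1\cdots K_m)^{\rho_m},
\end{equation}
where $\rho_m$ is the unique solution $p>1$ of
\[
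\frac{p^p}{(p-1)^{p-1}}=\Big(\frac{mp}{mp-1}\Big)^{mp-1}.
\]
One has $\rho_2=1.3620\ldots$, and $\rho_m<1.543$ for all $m$. The exponent is best possible. With any smaller one, \eqref{eq:main} fails even if a factor $e^{o(n)}$ is allowed.

Inequality \eqref{eq:main} belongs to a family of estimates that we determine completely. For arbitrary $p_1,\dots,p_m\ge1$, we find in Sections~\ref{ss:upper} and~\ref{ss:lower} the smallest $\kappa$ such that
\begin{equation}\label{eq:family}
K\le\kappa^n K_1^{p_1}\cdots K_m^{p_m}
\end{equation}
holds in all dimensions. At the endpoint $p_1=\dots=p_m=1$, the golden ratio in \eqref{eq:fmz} is replaced by $4/3$, and the upper bound for $m$ summands meets the lower bound of \cite{Ndi23}. The same sections treat fractional covers. In Section~\ref{ss:profile} we go beyond products of powers. Given bounds on the volumes of any family of partial sums $A+\sum_{i\in s}B_i$, we obtain a bound on $K$ that is valid in every dimension and optimal up to a factor $e^{o(n)}$. Throughout, optimality refers to inequalities that hold in all dimensions. We do not claim that the constants are the best ones in a fixed dimension.

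These results come from a refinement of the Brunn-Minkowski inequality, proved in Section~\ref{sec:BM}. It compares an arbitrary family of convex sets with a family of cubes lying in mutually orthogonal subspaces. To pass from volumes to determinants we use the transport method of Alesker, Dar and Milman \cite{ADM99}, which builds on work of Gromov \cite{Gro90}. The idea of choosing the transport map of one body according to the others is taken from Lehmann and Xiao \cite{LX17}, and goes back to Popovici \cite{Pop16} in K\"ahler geometry. It is also used in \cite{Ndi23} and in the recent work of Artstein-Avidan, Chor and Ostrover \cite{ACO26}, which finds sharp remainders in Ruzsa's triangle inequality. Those papers compare individual mixed volumes. We work with the whole determinant instead, by means of a matrix inequality (Lemma~\ref{lem:matrix}) that treats all the summands and all their dilates at once.

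In the last section we drop the convexity of the sets $B_i$. A short argument based on a theorem of Ruzsa gives \eqref{eq:main} with the exponent $2$. We have not been able to decide whether the sharp exponent $\rho_m$ persists in that generality.

\section{Preliminaries}

\subsection{Convex bodies and transport maps}\label{ss:transport}

We refer to \cite{Sch14} for convex geometry and to \cite{Vil03} for mass transport. All sets that we add are nonempty. A convex body is a compact convex set with nonempty interior. We write $x\cdot y$ for the inner product, $I$ for the identity matrix and $[m]=\{1,\dots,m\}$. The Brunn-Minkowski inequality states that $|A+B|^{1/n}\ge|A|^{1/n}+|B|^{1/n}$ for compact sets $A,B\subset\R^n$.

Let $\mu$ be a probability measure whose support is a compact convex set $B$, and let
\[
f(x)=\log\int e^{x\cdot y}\,d\mu(y)
\]
be its logarithmic Laplace transform. The gradient and the Hessian of $f$ at $x$ are the barycenter and the covariance matrix of the measure $e^{x\cdot y-f(x)}d\mu(y)$. Thus $f$ is smooth and convex, and $\nabla f$ takes its values in $B$.

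Suppose that $B$ is a convex body. Then $\nabla^2f$ is positive definite. For $y$ in the interior of $B$, the function $f(x)-x\cdot y$ tends to infinity with $|x|$, so it has a minimum. Hence $\nabla f$ is a diffeomorphism onto the interior of $B$, and
\begin{equation}\label{eq:laplace}
\int_{\R^n}\det\nabla^2f\,dx=|B|.
\end{equation}

For a general convex function, $\nabla^2$ denotes the Hessian in the sense of Alexandrov, which exists almost everywhere. We use two standard facts, for which see \cite{Bre91,McC95}, \cite[Section 4]{McC97} and \cite[Section 4.1]{Vil03}. First, if $u$ is a positive probability density on $\R^n$ and $A$ is a convex body, then there is a convex function $g:\R^n\to\R$ such that
\begin{equation}\label{eq:MA}
\nabla g\in A\quad\text{and}\quad\det\nabla^2g=|A|\,u\qquad\text{almost everywhere}.
\end{equation}
Here $\nabla g$ is the Brenier map from $u\,dx$ to the uniform measure on $A$. Second, if $\psi:\R^n\to\R$ is convex and $\nabla\psi$ lies almost everywhere in a compact convex set $D$, then
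\begin{equation}\label{eq:area}
\int_{\R^n}\det\nabla^2\psi\,dx\le|D|.
\end{equation}
Indeed, all subgradients of $\psi$ lie in $D$, and $\det\nabla^2\psi$ is the density of the absolutely continuous part of the Monge-Amp\`ere measure $E\mapsto|\partial\psi(E)|$.

\subsection{The Pl\"unnecke-Ruzsa inequality for compact sets}

The following theorem of Ruzsa \cite{Ruz97} is needed only in Section~\ref{sec:compact}. Let $A,B_1,\dots,B_m\subset\R^n$ be compact, with $|A|>0$, and let $\varepsilon>0$. Then there is a nonempty compact set $X\subset A$ such that
\begin{equation}\label{eq:ruzsa}
|X+B_1+\dots+B_m|\le(1+\varepsilon)\,|X|\prod_{i=1}^m\frac{|A+B_i|}{|A|}.
\end{equation}

\subsection{An elementary inequality}

Our constants are expressed through the increasing function
\[
C(p)=\frac{p^p}{(p-1)^{p-1}},\qquad p\ge1,
\]
with the convention $0^0=1$, which is in force throughout. It is the best constant in the inequality
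\begin{equation}\label{eq:C}
(1+y)^p\ge C(p)\,y,\qquad y>0.
\end{equation}
If $p>1$, equality holds at $y=1/(p-1)$. If $p=1$, the ratio of the two sides tends to $1$ as $y\to\infty$.

\section{A Brunn-Minkowski inequality for several summands}\label{sec:BM}

\subsection{An inequality for determinants}

The matrices in the next lemma need not commute. The lemma bounds the determinant from below by an expression in which they do not interact.

\begin{lem}\label{lem:matrix}
Let $V_0,\dots,V_m$ be positive semidefinite $n\times n$ matrices whose sum $Z$ is positive definite. Let $e_1,\dots,e_n$ be an orthonormal basis with $Ze_k=\lambda_ke_k$, and put $w_{jk}=(V_je_k\cdot e_k)/\lambda_k$, so that $w_{jk}\ge0$ and $\sum_jw_{jk}=1$. Then, for all $c_0,\dots,c_m\ge0$,
\[
\log\det\Big(I+\sum_{j=0}^mc_jV_j\Big)\ge\sum_{j=0}^m\sum_{k=1}^nw_{jk}\log(1+c_j\lambda_k).
\]
\end{lem}

\begin{proof}
Put $M_j=Z^{-1/2}V_jZ^{-1/2}$. These matrices are positive semidefinite, their sum is $I$, and $w_{jk}=M_je_k\cdot e_k$. Let
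\[
T=Z^{-1}+\sum_jc_jM_j,\qquad a_{jk}=\lambda_k^{-1}+c_j.
\]
Since $I+\sum_jc_jV_j=Z^{1/2}TZ^{1/2}$ and $\log\det Z=\sum_{j,k}w_{jk}\log\lambda_k$, we have to show that
\begin{equation}\label{eq:T}
\log\det T\ge\sum_{j,k}w_{jk}\log a_{jk}.
\end{equation}

Fix $r\ge0$, and set $X=(T+rI)^{-1}$ and $v_k=Xe_k$. As $X$ is symmetric and $\sum_jM_j=I$,
\[
\tr X=\sum_{j,k}M_jv_k\cdot e_k,\qquad
\tr\big(X(Z^{-1}+rI)X\big)=\sum_{j,k}(\lambda_k^{-1}+r)\,M_jv_k\cdot v_k.
\]
Moreover, $\tr(XM_jX)=\sum_kM_jv_k\cdot v_k$. Therefore
\begin{align*}
\tr X&=2\tr X-\tr\big(X(T+rI)X\big)\\
&=\sum_{j,k}\big(2M_jv_k\cdot e_k-(a_{jk}+r)\,M_jv_k\cdot v_k\big)
\le\sum_{j,k}\frac{w_{jk}}{a_{jk}+r}.
\end{align*}
The last step is the inequality $M_j(e_k-av_k)\cdot(e_k-av_k)\ge0$ with $a=a_{jk}+r$. Integrating over $r\in[0,R]$ gives
\[
\log\det(T+RI)-\log\det T\le\sum_{j,k}w_{jk}\big(\log(a_{jk}+R)-\log a_{jk}\big).
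\]
Both $\log\det(T+RI)$ and $\sum_{j,k}w_{jk}\log(a_{jk}+R)$ equal $n\log R+o(1)$ as $R\to\infty$, and \eqref{eq:T} follows.
\end{proof}

\begin{rem}
Taking one $c_j$ equal to $1$ and the others equal to $0$, and summing over $j$, we recover the classical inequality $\det(I+\sum_jV_j)\le\prod_j\det(I+V_j)$, a case of Rotfel'd's inequality \cite{Rot69}.
\end{rem}

\subsection{An inequality for volumes}

Let $\Omega$ be the set of pairs $(\theta,z)$ in which $\theta=(\theta_0,\dots,\theta_m)$ is a probability vector and $z=(z_0,\dots,z_m)\in(0,\infty)^{m+1}$. We write $z^\theta=\prod_jz_j^{\theta_j}$.

\begin{thm}\label{thm:BM}
Let $A$ be a convex body in $\R^n$. Let $B_0,\dots,B_m$ be compact convex sets whose sum $B$ is a convex body. Then there is $(\theta,z)\in\Omega$ such that $(|B|/|A|)^{1/n}=z^\theta$ and, for all $c_0,\dots,c_m\ge0$,
\begin{equation}\label{eq:BM}
\Big|A+\sum_{j=0}^mc_jB_j\Big|^{1/n}\ge|A|^{1/n}\prod_{j=0}^m(1+c_jz_j)^{\theta_j}.
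\end{equation}
\end{thm}

For $m=0$ this is the Brunn-Minkowski inequality for convex bodies. Equality holds when $A=[0,1]^n$ and the $B_j$ are cubes of side $z_j$ and dimension $n\theta_j$ in complementary coordinate subspaces.

\begin{proof}
For each $j$, choose a probability measure with support $B_j$, and let $f_j$ be its logarithmic Laplace transform. Then $f=\sum_jf_j$ is the logarithmic Laplace transform of the convolution of these measures, whose support is $B$. By \eqref{eq:laplace},
\[
d\eta=|B|^{-1}\det\nabla^2f\,dx
\]
is a probability measure with a positive density. Let $g$ be the convex function given by \eqref{eq:MA} for this density. At almost every point $H=\nabla^2g$ is positive definite, and we set
\[
V_j=H^{-1/2}(\nabla^2f_j)H^{-1/2},\qquad Z=\sum_jV_j.
\]
By the choice of $g$,
\begin{equation}\label{eq:detZ}
\det Z=|B|/|A|\quad\text{almost everywhere}.
\end{equation}
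The gradient of the convex function $g+\sum_jc_jf_j$ lies almost everywhere in $A+\sum_jc_jB_j$. Since $\det H\,dx=|A|\,d\eta$, inequality \eqref{eq:area} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\log\frac{|A+\sum_jc_jB_j|}{|A|}\ge\int\log\det\Big(I+\sum_jc_jV_j\Big)\,d\eta.
\end{equation}

Define a random pair $(J,\zeta)$ in two steps. First choose $x$ with law $\eta$. Then, in the notation of Lemma~\ref{lem:matrix} for the matrices $V_j(x)$, choose $(j,k)$ with probability $w_{jk}/n$ and put $(J,\zeta)=(j,\lambda_k)$. The conditional law depends measurably on $x$, because $\sum_kw_{jk}\phi(\lambda_k)=\tr(V_jZ^{-1}\phi(Z))$ for every function $\phi$. Lemma~\ref{lem:matrix} and \eqref{eq:jensen} yield
\begin{equation}\label{eq:random}
\frac1n\log\frac{|A+\sum_jc_jB_j|}{|A|}\ge\E\log(1+c_J\zeta).
\end{equation}
With all $c_j=1$, this shows that the positive part of $\log\zeta$ is integrable. By \eqref{eq:detZ}, the conditional mean of $\log\zeta$ given $x$ is the constant $\frac1n\log(|B|/|A|)$. Hence $\log\zeta$ is integrable, and this constant is its mean.

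Now set $\theta_j=\mathbb P(J=j)$ and $\log z_j=\E(\log\zeta\mid J=j)$, with $z_j=1$ if $\theta_j=0$. These numbers do not depend on $c_0,\dots,c_m$, and $z^\theta=(|B|/|A|)^{1/n}$. Since $y\mapsto\log(1+c_je^y)$ is convex, the right-hand side of \eqref{eq:random} is at least $\sum_j\theta_j\log(1+c_jz_j)$.
\end{proof}

\section{Pl\"unnecke-Ruzsa inequalities for convex bodies}

\subsection{Existing inequalities}\label{ss:existing}

Throughout this section $m\ge2$, $A$ is a convex body in $\R^n$, and $B_1,\dots,B_m$ are compact convex sets. By continuity of the volume, requiring the $B_i$ to be convex bodies would not change any of the optimal constants. For $s\subset[m]$ put
\[
K_s=\frac{|A+\sum_{i\in s}B_i|}{|A|}\ge1,
\]
so that $K_{\{i\}}=K_i$, $K_{[m]}=K$ and $K_\emptyset=1$. For $\bp=(p_1,\dots,p_m)$, let $c_n(\bp)$ be the smallest constant such that
\[
K\le c_n(\bp)\,K_1^{p_1}\cdots K_m^{p_m}
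\]
for all such sets in $\R^n$. If $p_i<1$ for some $i$, then $c_n(\bp)=\infty$. To see this, take for $B_i$ a large dilate of $A$ and for the other summands single points.

The earlier results concern the exponents $p_i=1$. The constant in \eqref{eq:fmz} is $c_n(1,1)$. For $m$ summands, \cite[Theorem 8]{Ndi23} bounds $c_n(1,\dots,1)$ from above by the $n$-th power of a number less than $2$, which is about $1.755$ for $m=3$. It also gives
\begin{equation}\label{eq:ndiaye}
\liminf_{n\to\infty}c_n(1,\dots,1)^{1/n}\ge\Big(1-\frac{(m-1)^{m-1}}{m^m}\Big)^{1-m},
\end{equation}
where the right-hand side is less than $e^{1/e}$. For the family $\cC_k$ of all $k$-element subsets of $[m]$, it is shown in \cite{BM12} that
\begin{equation}\label{eq:BMk}
K\le(m+1)^n\prod_{s\in\cC_k}K_s^{1/\binom{m-1}{k-1}}.
\end{equation}

\subsection{Upper bounds in general dimension}\label{ss:upper}

For $(\theta,z)\in\Omega$, $s\subset[m]$ and $t\in[0,1]$, define
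\[
L_s(t)=\big(t+(1-t)z_0\big)^{\theta_0}\prod_{i\in s}(t+z_i)^{\theta_i}\prod_{i\in[m]\setminus s}t^{\theta_i},
\qquad\Lambda_s=\max_{0\le t\le1}L_s(t).
\]
Note that $L_{[m]}(0)=z^\theta$ and $L_\emptyset(1)=1$. The following proposition contains all the geometric information used in our upper bounds. In its proof $A$ plays two roles: it is the reference body, and it is also one of the summands.

\begin{prop}\label{prop:key}
There is $(\theta,z)\in\Omega$ such that $K^{1/n}=z^\theta$ and $K_s^{1/n}\ge\Lambda_s$ for every $s\subset[m]$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:BM} with $B_0=A$. Then $K^{1/n}=z^\theta$. For $0<t\le1$, the convexity of $A$ gives
\[
A+\sum_{i\in s}B_i=t\Big(A+\frac{1-t}{t}B_0+\sum_{i\in s}\frac1tB_i\Big).
\]
Thus \eqref{eq:BM} yields $K_s^{1/n}\ge L_s(t)$. The case $t=0$ follows by continuity.
\end{proof}

Fix $p_1,\dots,p_m\ge1$. For $\tau>0$ and $y\ge0$ let
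\[
t_i=t_i(\tau)=\min\{1,\tau C(p_i)\},\qquad R_\tau(y)=\prod_{i=1}^m\big(t_i+(1-t_i)y\big)^{p_i},
\]
and define
\begin{equation}\label{eq:kappa}
\alpha(\tau)=\frac{\tau}{R_\tau(0)},\qquad
\beta(\tau)=\sup_{y>0}\frac{y}{R_\tau(y)},\qquad
\kappa(\bp)=\inf_{\tau>0}\max\{\alpha(\tau),\beta(\tau)\}.
\end{equation}

\begin{thm}\label{thm:upper}
For all $n\ge1$ and $p_1,\dots,p_m\ge1$,
\[
K\le\kappa(\bp)^n\,K_1^{p_1}\cdots K_m^{p_m}.
\]
\end{thm}

\begin{proof}
Take $(\theta,z)$ from Proposition~\ref{prop:key}, and let $\tau>0$ be such that $\beta(\tau)<\infty$. By \eqref{eq:C} and the definition of $t_i$,
\begin{equation}\label{eq:step}
(1+z_i/t_i)^{p_i}\ge C(p_i)z_i/t_i\ge z_i/\tau.
\end{equation}
Consequently,
\begin{equation}\label{eq:chain}
\begin{split}
\prod_{i=1}^mL_{\{i\}}(t_i)^{p_i}
&=R_\tau(z_0)^{\theta_0}\prod_{i=1}^m\Big(R_\tau(0)\,(1+z_i/t_i)^{p_i}\Big)^{\theta_i}\\
&\ge\Big(\frac{z_0}{\beta(\tau)}\Big)^{\theta_0}\prod_{i=1}^m\Big(\frac{z_i}{\alpha(\tau)}\Big)^{\theta_i}.
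\end{split}
\end{equation}
The left-hand side is at most $\prod_iK_i^{p_i/n}$. The right-hand side is at least $K^{1/n}/\max\{\alpha(\tau),\beta(\tau)\}$. It remains to take the infimum over $\tau$.
\end{proof}

When the exponents are equal, the constant has a closed form, and the argument extends to fractional covers. For $P\ge p\ge1$ with $P>1$, put
\begin{equation}\label{eq:gamma}
\gamma(p,P)=
\begin{cases}
\dfrac{1}{C(p)}\Big(1-\dfrac{C(p)}{C(P)}\Big)^{1-P}&\text{if }C(P)>P\,C(p),\\[2mm]
1&\text{if }C(P)\le P\,C(p).
\end{cases}
\end{equation}

\begin{thm}\label{thm:frac}
Let $\cC$ be a family of subsets of $[m]$, with weights $w_s>0$ of total sum $P>1$. Suppose that $d_i=\sum_{s\ni i}w_s\ge p\ge1$ for every $i\in[m]$. Then, for all $n\ge1$,
\[
K\le\gamma(p,P)^n\prod_{s\in\cC}K_s^{w_s}.
\]
\end{thm}

\begin{proof}
Take $(\theta,z)$ from Proposition~\ref{prop:key} and $t\in(0,1)$. We apply \eqref{eq:C} with the exponent $P$ to $y=(1-t)z_0/t$, and with the exponent $p$ to $y=z_i/t$. This gives
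\begin{equation}\label{eq:chain2}
\begin{split}
\prod_{s\in\cC}L_s(t)^{w_s}
&=\big(t+(1-t)z_0\big)^{P\theta_0}\prod_{i=1}^m\Big(t^P(1+z_i/t)^{d_i}\Big)^{\theta_i}\\
&\ge\Big(C(P)(1-t)t^{P-1}z_0\Big)^{\theta_0}\prod_{i=1}^m\Big(C(p)\,t^{P-1}z_i\Big)^{\theta_i}.
\end{split}
\end{equation}
If $C(P)\le PC(p)$, choose $t=1-1/P$. Then the coefficient of $z_0$ is $1$, and that of $z_i$ is $PC(p)/C(P)\ge1$. Otherwise choose $t=1-C(p)/C(P)$, so that all the coefficients equal $1/\gamma(p,P)$. In both cases the right-hand side is at least $z^\theta/\gamma(p,P)$, and Proposition~\ref{prop:key} finishes the proof.
\end{proof}

Observe that $\gamma(p,P)>1$ in the first case of \eqref{eq:gamma}. Indeed, $C(P)(1-t)t^{P-1}<1$ for every $t\in(0,1)$ other than $1-1/P$.

\subsection{Lower bounds in general dimension}\label{ss:lower}

We now show that Proposition~\ref{prop:key} loses nothing on the exponential scale. Convex hulls of two bodies in complementary subspaces are extremal for the local Loomis-Whitney inequality of \cite{AAGJV19}. Together with summands of infinite size, they produce the lower bounds in \eqref{eq:fmz} and \eqref{eq:ndiaye}. We use a variant of that construction in which the sizes of the summands are parameters.

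\begin{lem}\label{lem:model}
For every $(\theta,z)\in\Omega$ there are convex bodies $A^{(n)}\supset[0,1]^n$ and compact convex sets $B_1^{(n)},\dots,B_m^{(n)}$ in $\R^n$ such that, for all $s\subset[m]$,
\[
\lim_{n\to\infty}\Big|A^{(n)}+\sum_{i\in s}B_i^{(n)}\Big|^{1/n}=\Lambda_s.
\]
\end{lem}

\begin{proof}
Write $\R^n=\R^{n_0}\times\dots\times\R^{n_m}$, where $n_j/n\to\theta_j$. Let $Q_s(t)$ be the product of the cube $[0,t+(1-t)z_0]^{n_0}$, the cubes $[0,t+z_i]^{n_i}$ for $i\in s$, and the cubes $[0,t]^{n_i}$ for $i\in[m]\setminus s$, each in its own factor. Since $Q_\emptyset(t)=(1-t)Q_\emptyset(0)+tQ_\emptyset(1)$, the set
\[
A^{(n)}=\bigcup_{0\le t\le1}Q_\emptyset(t)
\]
is the convex hull of $Q_\emptyset(0)$ and $Q_\emptyset(1)=[0,1]^n$. Let $B_i^{(n)}$ be the cube $[0,z_i]^{n_i}$ in the factor $\R^{n_i}$. Then
\[
A^{(n)}+\sum_{i\in s}B_i^{(n)}=\bigcup_{0\le t\le1}Q_s(t).
\]
For each $t>0$ we have $|Q_s(t)|^{1/n}\to L_s(t)$. As $L_s$ is continuous, the lower limit is at least $\Lambda_s$.

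For the upper limit, fix $\varepsilon>0$. The side lengths of $Q_s(t)$ are Lipschitz functions of $t$, uniformly in $n$. Hence there is a finite set $F\subset[0,1]$, independent of $n$, such that the union is covered by the boxes $Q_s(t)+[0,\varepsilon]^n$ with $t\in F$. So the upper limit is at most $\max_tL_s^\varepsilon(t)$, where $L_s^\varepsilon$ is obtained from $L_s$ by adding $\varepsilon$ to the base of each power. Finally, $L_s^\varepsilon\to L_s$ uniformly as $\varepsilon\to0$.
\end{proof}

It follows that, if $w_s\ge0$ have sum at least $1$, then the best constant $b_n$ in the inequality $K\le b_n\prod_sK_s^{w_s}$ satisfies
\begin{equation}\label{eq:test}
\liminf_{n\to\infty}b_n^{1/n}\ge\frac{z^\theta}{\prod_s\Lambda_s^{w_s}}\qquad\text{for every }(\theta,z)\in\Omega.
\end{equation}
Here we used $|A^{(n)}|\ge1$ and $\Lambda_{[m]}\ge z^\theta$. The next lemma locates the maximum that defines $\Lambda_s$.

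\begin{lem}\label{lem:critical}
Let $z_0>1$, $t_*\in(0,1]$, $p\ge1$ and $s\subset[m]$. Suppose that the probability vector $\theta$ satisfies
\begin{equation}\label{eq:critical}
\theta_0=\frac1{z_0},\qquad\sum_{i\in s}\theta_i=(1-\theta_0)\,\frac{p(1-t_*)z_0}{t_*+(1-t_*)z_0}.
\end{equation}
If $p>1$ and $z_i=t_*/(p-1)$ for all $i\in s$, then $\Lambda_s=L_s(t_*)$. If $p=1$ and $z_i=N$ for all $i\in s$, then $\Lambda_s/L_s(t_*)\to1$ as $N\to\infty$.
\end{lem}

\begin{proof}
Put $\vartheta=\sum_{i\in s}\theta_i$ and $r=t_*+(1-t_*)z_0$. The function
\[
\ell(t)=\big(t+(1-t)z_0\big)^{\theta_0}\Big(1+\frac{(p-1)t}{t_*}\Big)^{\vartheta}\,t^{1-\theta_0-\vartheta}
\]
is log-concave on $[0,1]$. Since $\theta_0(1-z_0)=\theta_0-1$, its logarithmic derivative at $t_*$ is
\[
\frac{\theta_0-1}{r}+\frac{(p-1)\vartheta}{pt_*}+\frac{1-\theta_0-\vartheta}{t_*}
=\frac{(1-\theta_0)(1-t_*)z_0}{rt_*}-\frac{\vartheta}{pt_*}=0.
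\]
Hence $\ell$ is maximal at $t_*$. If $p>1$, then $L_s$ is a constant multiple of $\ell$. If $p=1$, then $L_s(t)=N^\vartheta(1+t/N)^\vartheta\ell(t)$, and $(1+t/N)^\vartheta\to1$ uniformly.
\end{proof}

Given $p_1,\dots,p_m\ge1$, consider $\sigma(\tau)=\sum_ip_i(1-t_i(\tau))$. This continuous function tends to $\sum_ip_i\ge2$ as $\tau\to0$. It decreases strictly until it vanishes at $\tau_1=1/\min_iC(p_i)\le1$. Let $\tau_0$ be the unique solution of $\sigma(\tau_0)=1$.

\begin{thm}\label{thm:lower}
For all $p_1,\dots,p_m\ge1$,
\[
\lim_{n\to\infty}c_n(\bp)^{1/n}=\kappa(\bp).
\]
Moreover, $\kappa(\bp)=1$ if and only if $\alpha(\tau_0)\le1$.
\end{thm}

\begin{proof}
Taking points for the $B_i$ and using Theorem~\ref{thm:upper}, we have $1\le c_n(\bp)\le\kappa(\bp)^n$. The function
\[
E_\tau(y)=\frac{yR_\tau'(y)}{R_\tau(y)}=\sum_{i=1}^m\frac{p_i(1-t_i)y}{t_i+(1-t_i)y}
\]
is nondecreasing in $y$, and strictly increasing if $\tau<\tau_1$. Also $E_\tau(1)=\sigma(\tau)$ and $R_\tau(1)=1$. The logarithmic derivative of $y/R_\tau(y)$ is $(1-E_\tau(y))/y$. Therefore $\beta(\tau_0)=1$, and $\beta(\tau)>1$ for $\tau>\tau_0$. If $\alpha(\tau_0)\le1$, it follows that $\kappa(\bp)=1$, and we are done.

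Assume now that $\alpha(\tau_0)>1$. We first find $\tau>\tau_0$ with $\alpha(\tau)=\beta(\tau)$. Since $\alpha$ is continuous and $\alpha(\tau_1)=\tau_1\le1$, there is a smallest $\tau_2\in(\tau_0,\tau_1]$ with $\alpha(\tau_2)=1$. For $\tau\in[\tau_0,\tau_2)$ we claim that
\[
\lim_{y\to\infty}E_\tau(y)=\sum_{i:\,t_i<1}p_i>1.
\]
The sum is nonempty, because $\tau<\tau_1$. If it were at most $1$, it would have a single term, with $p_i=1$ and $t_i=\tau$. This would give $\alpha(\tau)=1$, contrary to the choice of $\tau_2$.

So for these $\tau$ the equation $E_\tau(y)=1$ has a unique solution $y(\tau)$. It depends continuously on $\tau$, and the supremum defining $\beta(\tau)$ is attained there. In particular, $\beta$ is continuous on $[\tau_0,\tau_2)$. Being a supremum of continuous functions, $\beta$ is lower semicontinuous everywhere. Since $\beta(\tau_2)>1=\alpha(\tau_2)$, we have $\beta>\alpha$ slightly to the left of $\tau_2$, whereas $\beta(\tau_0)<\alpha(\tau_0)$. Hence there is $\tau\in(\tau_0,\tau_2)$ with $\alpha(\tau)=\beta(\tau)$. Denote the common value by $\kappa_*$. Then $\kappa_*>1$ and $\kappa_*\ge\kappa(\bp)$.

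Fix this $\tau$ and put $z_0=y(\tau)$. We have $z_0>1$, because $E_\tau(1)<1$. Define
\[
\theta_0=\frac1{z_0},\qquad\theta_i=(1-\theta_0)\frac{p_i(1-t_i)z_0}{t_i+(1-t_i)z_0}\quad(i\in[m]).
\]
The equation $E_\tau(z_0)=1$ says that $\theta$ is a probability vector. Take $z_i=t_i/(p_i-1)$ if $p_i>1$, and $z_i=N$ if $p_i=1$. In what follows, $o(1)$ refers to $N\to\infty$.

By Lemma~\ref{lem:critical}, $\Lambda_{\{i\}}=(1+o(1))L_{\{i\}}(t_i)$ for every $i$. If $\theta_i>0$, then $t_i<1$, so $t_i=\tau C(p_i)$, and both inequalities in \eqref{eq:step} are equalities up to a factor $1+o(1)$. Moreover $R_\tau(z_0)=z_0/\beta(\tau)$. Thus \eqref{eq:chain} is an equality up to such a factor, and
\[
\prod_{i=1}^m\Lambda_{\{i\}}^{p_i}=(1+o(1))\,\frac{z^\theta}{\kappa_*}.
\]
Now \eqref{eq:test} gives $\liminf_nc_n(\bp)^{1/n}\ge\kappa_*\ge\kappa(\bp)$. Together with Theorem~\ref{thm:upper}, this shows that the limit exists and equals $\kappa(\bp)=\kappa_*>1$.
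\end{proof}

\begin{thm}\label{thm:fraclower}
In Theorem~\ref{thm:frac}, suppose that all sets in $\cC$ have the same cardinality $k$ and that $d_i=p$ for all $i$. Then the best constant $b_n$ in the inequality $K\le b_n\prod_{s\in\cC}K_s^{w_s}$ satisfies $b_n^{1/n}\to\gamma(p,P)$.
\end{thm}

\begin{proof}
Since $1\le b_n\le\gamma(p,P)^n$, we may assume that $C(P)>PC(p)$. Double counting gives $kP=mp$. Put
\[
t=1-\frac{C(p)}{C(P)}>1-\frac1P,\qquad z_0=\frac{t}{(1-t)(P-1)}>1,
\]
and let $\theta_0=1/z_0$ and $\theta_i=(1-\theta_0)/m$ for $i\in[m]$. Take $z_i=t/(p-1)$ if $p>1$, and $z_i=N\to\infty$ if $p=1$. We have
\[
\frac{(1-t)z_0}{t+(1-t)z_0}=\frac1P,\qquad\sum_{i\in s}\theta_i=(1-\theta_0)\frac pP\quad(s\in\cC).
\]
So \eqref{eq:critical} holds with $t_*=t$, and $\Lambda_s=(1+o(1))L_s(t)$. By the equality cases of \eqref{eq:C}, inequality \eqref{eq:chain2} is an equality up to a factor $1+o(1)$. Its right-hand side is $z^\theta/\gamma(p,P)$, and we conclude by \eqref{eq:test}.
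\end{proof}

\begin{rem}
The case $k=1$ shows that $\kappa(p,\dots,p)=\gamma(p,mp)$. In particular, $\kappa(1,\dots,1)$ equals the right-hand side of \eqref{eq:ndiaye}. For two summands this means that
\[
|A|\,|A+B_1+B_2|\le\Big(\frac43\Big)^n|A+B_1|\,|A+B_2|.
\]
Similarly, for $k<m$, the optimal replacement for $m+1$ in \eqref{eq:BMk} is $\gamma(1,m/k)$.
\end{rem}

\subsection{Dimension-free inequalities}\label{ss:free}

Theorems~\ref{thm:upper} and~\ref{thm:lower} describe all the dimension-free inequalities of the form \eqref{eq:family}. Namely, $K\le\prod_iK_i^{p_i}$ holds in every dimension if and only if all $p_i\ge1$ and $\tau_0\le\prod_it_i(\tau_0)^{p_i}$. We now make the symmetric case explicit.

For real $q>1$ and $p\ge1$, consider
\[
h_q(p)=\log\frac{qp\,C(p)}{C(qp)}=\log C(p)-(qp-1)\log\frac{qp}{qp-1}.
\]
By \eqref{eq:gamma} and the observation following Theorem~\ref{thm:frac}, $\gamma(p,qp)=1$ exactly when $h_q(p)\ge0$. We have $h_q(1)<0$ and, for $p>1$,
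\[
h_q'(p)=\sum_{l\ge1}\frac{1}{lp^l}-\sum_{l\ge2}\frac{1}{lq^{l-1}p^l}>0.
\]
Let $\rho_\infty$ be the solution of $C(\rho_\infty)=e$. The function $(P/(P-1))^{P-1}$ increases to $e$ as $P\to\infty$, so $h_q(\rho_\infty)>0$. Hence $h_q$ has a unique zero $\rho_q$, which lies in $(1,\rho_\infty)$ and increases to $\rho_\infty$ as $q\to\infty$. Numerically,
\[
\rho_2=1.3620\ldots,\qquad\rho_\infty=1.5422\ldots.
\]

\begin{cor}\label{cor:free}
For all $n\ge1$, every convex body $A\subset\R^n$ and all compact convex sets $B_1,\dots,B_m\subset\R^n$,
\[
\frac{|A+B_1+\dots+B_m|}{|A|}\le\prod_{i=1}^m\bigg(\frac{|A+B_i|}{|A|}\bigg)^{\rho_m}.
\]
More generally, for $1\le k<m$,
\[
K\le\bigg(\prod_{s\in\cC_k}K_s^{1/\binom{m-1}{k-1}}\bigg)^{\rho_{m/k}}.
\]
If $\rho_m$ or $\rho_{m/k}$ is replaced by a smaller number, the corresponding inequality fails in all large dimensions by a factor exponential in $n$.
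\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:frac} and~\ref{thm:fraclower} to $\cC_k$ with the weights $w_s=p/\binom{m-1}{k-1}$. Then $d_i=p$ and $P=qp$, where $q=m/k$. The number $\gamma(p,qp)$ equals $1$ for $p=\rho_q$ and exceeds $1$ for $1\le p<\rho_q$. Exponents below $1$ fail as well, because $K_s\ge1$.
\end{proof}

\subsection{The optimal bound in terms of partial sums}\label{ss:profile}

Products of powers are only one way of bounding $K$. Let $\cC$ be any family of nonempty subsets of $[m]$, and let $x=(x_s)_{s\in\cC}$ with $x_s>1$. Denote by $M_n(x)$ the supremum of $K$ over all convex bodies $A$ and compact convex sets $B_1,\dots,B_m$ in $\R^n$ such that $K_s\le x_s^n$ for every $s\in\cC$. Its growth is governed by the following optimization problem, which has $2m+1$ real variables whatever the dimension:
\[
\Psi(x)=\sup\big\{z^\theta:\ (\theta,z)\in\Omega,\ \Lambda_\emptyset=1,\ \Lambda_s\le x_s\text{ for all }s\in\cC\big\}.
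\]

\begin{thm}\label{thm:profile}
For every $n\ge1$ one has $M_n(x)\le\Psi(x)^n$. Moreover,
\[
\lim_{n\to\infty}M_n(x)^{1/n}=\Psi(x).
\]
\end{thm}

\begin{proof}
Suppose that $K_s\le x_s^n$ for $s\in\cC$. The pair given by Proposition~\ref{prop:key} satisfies $\Lambda_s\le x_s$ for $s\in\cC$, and $1\le\Lambda_\emptyset\le K_\emptyset^{1/n}=1$. Hence $K^{1/n}=z^\theta\le\Psi(x)$.

Conversely, let $(\theta,z)$ satisfy the constraints, and fix $0<\lambda<1$. Take the sets of Lemma~\ref{lem:model} in dimension $n'=\lfloor\lambda n\rfloor$, and put
\[
A=A^{(n')}\times[0,1]^{n-n'},\qquad B_i=B_i^{(n')}\times\{0\}.
\]
Since $\Lambda_\emptyset=1$, we have $K_s^{1/n}\to\Lambda_s^\lambda$ for all $s\subset[m]$. For $s\in\cC$ this limit is less than $x_s$, so the sets are admissible for large $n$. Thus $\liminf_nM_n(x)^{1/n}\ge\Lambda_{[m]}^\lambda\ge(z^\theta)^\lambda$. Let $\lambda\to1$ and take the supremum over $(\theta,z)$.
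\end{proof}

\section{The case of compact sets}\label{sec:compact}

The convexity of $A$ cannot be dropped from any of the inequalities \eqref{eq:family}. Indeed, take the two integer parameters in the construction of \cite[Section 4.6]{FMZ24} to be equal. This gives compact sets $A,B\subset\R$ with $|A+B|\le10|A|$ for which $|A+B+B|/|A|$ is arbitrarily large. The convexity of the other summands is less essential.

\begin{thm}\label{thm:compact}
Let $A\subset\R^n$ be a convex body and let $B_1,\dots,B_m\subset\R^n$ be arbitrary compact sets. Define $K$ and $K_i$ as before. Then
\[
K^{1/n}\le2(K_1\cdots K_m)^{1/n}-1.
\]
In particular, $K\le(K_1\cdots K_m)^2$ and $K\le2^nK_1\cdots K_m$.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$, and put $D=A+B_1+\dots+B_m$ and $y=((1+\varepsilon)K_1\cdots K_m)^{1/n}$. Apply \eqref{eq:ruzsa} to the $m+1$ summands $B_1,\dots,B_m,A$. Since $|A+A|=2^n|A|$, we obtain a nonempty compact set $X\subset A$ with $|X+D|^{1/n}\le2y|X|^{1/n}$. By the Brunn-Minkowski inequality,
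\[
|D|^{1/n}\le(2y-1)|X|^{1/n}\le(2y-1)|A|^{1/n}.
\]
Let $\varepsilon\to0$. The last two assertions follow from $2y-1\le\min\{y^2,2y\}$.
\end{proof}

Thus, for a convex body and $m$ compact summands, the best dimension-free exponent lies between $\rho_m$ and $2$. Our proof of Theorem~\ref{thm:BM} represents each summand as the range of the gradient of a convex function, and we do not know how to replace this step for compact sets.

\begin{ques}
Do Theorem~\ref{thm:upper} and Corollary~\ref{cor:free} remain true, with the same constants, when $A$ is a convex body and $B_1,\dots,B_m$ are arbitrary compact sets?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ADM99} S. Alesker, S. Dar and V. Milman. A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$. \emph{Geom. Dedicata} 74 (1999), 201--212.

\bibitem{AAGJV19} D. Alonso-Guti\'errez, S. Artstein-Avidan, B. Gonz\'alez Merino, C. H. Jim\'enez and R. Villa. Rogers-Shephard and local Loomis-Whitney type inequalities. \emph{Math. Ann.} 374 (2019), 1719--1771.

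\bibitem{ACO26} S. Artstein-Avidan, A. Chor and Y. Ostrover. New Godbersen-type inequalities and their relatives. Preprint, arXiv:2612.40030.

\bibitem{BM12} S. Bobkov and M. Madiman. Reverse Brunn-Minkowski and reverse entropy power inequalities for convex measures. \emph{J. Funct. Anal.} 262 (2012), 3309--3339.

\bibitem{Bre91} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{FHM26} M. Fradelizi, A. Hubard, A. Manui, C. S. Ndiaye, S. Wang and A. Zvavitch. Volume and projection inequalities I: zonoids and Courtade's conjecture. Preprint, arXiv:2608.12681.

\bibitem{FMZ24} M. Fradelizi, M. Madiman and A. Zvavitch. Sumset estimates in convex geometry. \emph{Int. Math. Res. Not.} (2024); arXiv:2206.01565.

\bibitem{Gro90} M. Gromov. Convex sets and K\"ahler manifolds. In \emph{Advances in Differential Geometry and Topology}, World Scientific, 1990, 1--38.

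\bibitem{LX17} B. Lehmann and J. Xiao. Correspondences between convex geometry and complex geometry. \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017), Article 6.

\bibitem{MMZZ26} M. Madiman, A. Manui, B. Zawalski and A. Zvavitch. Integral inequalities for $\alpha$-convolutions of $\alpha$-concave functions. Preprint, arXiv:2608.10456.

\bibitem{McC95} R. J. McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{McC97} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Ndi23} C. S. Ndiaye. A note on B\'ezout type inequalities for mixed volumes and Minkowski sums. arXiv:2304.12065.

\bibitem{Plu70} H. Pl\"unnecke. Eine zahlentheoretische Anwendung der Graphentheorie. \emph{J. Reine Angew. Math.} 243 (1970), 171--183.

\bibitem{Pop16} D. Popovici. Sufficient bigness criterion for differences of two nef classes. \emph{Math. Ann.} 364 (2016), 649--655.

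\bibitem{Rot69} S. Yu. Rotfel'd. The singular values of a sum of completely continuous operators. In \emph{Topics in Mathematical Physics}, vol. 3, Consultants Bureau, 1969, 73--78.

\bibitem{Ruz89} I. Z. Ruzsa. An application of graph theory to additive number theory. \emph{Scientia, Ser. A} 3 (1989), 97--109.

\bibitem{Ruz97} I. Z. Ruzsa. The Brunn-Minkowski inequality and nonconvex sets. \emph{Geom. Dedicata} 67 (1997), 337--348.

\bibitem{Sch14} R. Schneider. \emph{Convex Bodies: The Brunn-Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{Sko26} R. Skorupinski. Zonoid volumes are not log-submodular. Preprint, arXiv:2608.07702.

\bibitem{Vil03} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
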